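# A short proof of the Flandoli–Huang scaling limit for annihilating particles in a turbulent flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Huang proved that $N$ particles in $\mathbb R^3$, driven by independent noises and a common small-scale noise and annihilating at distance $1/N$, converge to the solution of $\partial_tf=\frac\kappa2\Delta f-\bar Rf^2$, where $\bar R$ is given by a cell problem. We give a short, self-contained proof. The correlation functions are bounded, so their weak limits solve heat equations with bounded sources. To identify the sources, we insert the same test function into the particle equation and the limiting heat equation, and subtract. The proof also removes the compact support assumptions on the initial density and on the noise covariance.

## 1. Introduction

### The model and the theorem

Fix $\sigma_0,\sigma,\xi,R_0,T>0$ and put $\epsilon=1/N$. We are given:

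- a smooth, compactly supported covariance function $C:\mathbb R^3\to\mathbb R^{3\times3}$, with $C(0)=I$, $C(x)=C(-x)=C(x)^{\mathsf T}$ and $\sum_\alpha\partial_\alpha C^{\alpha\beta}=0$;
- an even, Hölder continuous probability density $\theta$ supported in the unit ball;
- a probability density $f_0$ on $\mathbb R^3$, bounded by a constant $\Gamma$.

These conditions follow from those of [FH], where in addition $C$ is isotropic, $\theta(0)=0$ and $f_0$ has compact support. Write
$$
\kappa=\sigma_0^2+\sigma^2,\qquad Q(x)=\sigma^2C(\xi x),\qquad V=R_0\theta,
$$
$$
Q_\epsilon(x)=Q(x/\epsilon),\qquad V_\epsilon(x)=\epsilon^{-3}V(x/\epsilon).
$$

The particles start independently with density $f_0$ and move according to
$$
dX_i=\sigma\,W(\xi X_i/\epsilon,dt)+\sigma_0\,dB_i,\qquad 1\le i\le N.
$$
The $B_i$ are independent Brownian motions, and $W$ is an independent centred Gaussian field with covariance $C(x-y)(t\wedge s)$. The Itô and Stratonovich interpretations agree because $C$ is divergence free. Any $k$ of the particles form a diffusion with generator
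$$
L_k=\frac\kappa2\Delta+\sum_{j<l\le k}Q_\epsilon(x_j-x_l):\nabla_j\nabla_l ,
$$
where the colon denotes contraction of matrices. In particular, each $X_i$ is a Brownian motion whose law does not depend on $N$.

Each pair $\{j,l\}$ of living particles annihilates at rate $\epsilon V_\epsilon(X_j-X_l)$. We let dead particles continue to move, without interacting. Let $\eta_i(t)\in\{0,1\}$ indicate that particle $i$ is alive, and set
$$
\mu^N_t=\frac1N\sum_{i=1}^N\eta_i(t)\,\delta_{X_i(t)} .
$$

Put $A=\kappa I-Q$. Since $C$ is a covariance, $C(x)\le I$, and hence $A\ge\sigma_0^2I$. The *cell problem* and the *effective rate* are
$$
\nabla\cdot(A\nabla u)=V(1+u),\qquad \lim_{|x|\to\infty}u(x)=0,\qquad \bar R=\int V(1+u). \tag{1}
$$
The limit equation is
$$
\partial_tf=\frac\kappa2\Delta f-\bar Rf^2,\qquad f|_{t=0}=f_0. \tag{2}
$$
As in [FH], a *weak solution* is a nonnegative $f\in L^\infty([0,T];L^1(\mathbb R^3))$ such that, for all $t\le T$ and $\phi\in C_c^2(\mathbb R^3)$,
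$$
\langle f_t,\phi\rangle=\langle f_0,\phi\rangle+\int_0^t\Big(\frac\kappa2\langle f_s,\Delta\phi\rangle-\bar R\langle f_s^2,\phi\rangle\Big)ds. \tag{3}
$$
We metrize weak convergence of sub-probability measures by
$$
\|\nu\|_{\rm BL}=\sup\{\langle\nu,\phi\rangle:|\phi|\le1,\ \operatorname{Lip}\phi\le1\}.
$$

**Theorem.** *Problem (1) has a unique $C^2$ solution, equation (2) has a unique weak solution $f$, and*
$$
\lim_{N\to\infty}\mathbb E\sup_{t\le T}\|\mu^N_t-f_t\,dx\|_{\rm BL}=0 .
$$

Uniform convergence implies Skorokhod convergence. So $\mu^N\to f\,dx$ in probability in the Skorokhod space of paths of sub-probability measures, which is the main theorem of [FH].

### Previous work

Without common noise, limits in this regime were proved for hard spheres by Lang and Nguyen [LN], using correlation functions, and by Sznitman [Sz]. Hammond and Rezakhanlou [HR] treated soft interactions and mass-dependent diffusivities, and found the formula for $\bar R$ when $Q=0$. Their argument was simplified by means of correlation bounds in [YRH], and is surveyed in [H].

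The only proof I know with common noise is that of Flandoli and Huang [FH], which follows [HR]. It applies Itô's formula to a quadratic functional built from the difference between the rescaled cell function and its translate by $z$. It then bounds twelve error terms, including three quadratic variations, in the iterated limit $N\to\infty$, $z\to0$. These bounds use Aronson's estimate and pointwise estimates for a variable-coefficient Green function and its first two derivatives. A further mollification identifies the nonlinearity. Tightness, absolute continuity of the limit and uniqueness for (2) are referred to earlier papers.

### What is new

We use the classical framework of correlation functions; see [LN], [DP, Chapter 4] and the exposition [F]. In its simplest form, as in [F], this method passes to the limit by uniform convergence. That cannot work here, since it would produce the constant $R_0$ in place of $\bar R$.

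The new ingredient is Step 3 below, which obtains $\bar R$ from weak convergence alone. Using the cell function as a test function goes back to [HR], and in homogenization to Tartar's method of oscillating test functions; see [CM]. Our observation is that the same $\epsilon$-dependent test function can also be inserted into the limiting heat equation. On subtraction, the lower-order terms and the collisions with further particles cancel in the limit, so they need not be shown to be small.

As a result, the proof needs no shift $z$, no mollified empirical measure, no quadratic variation, no pointwise estimate for a variable-coefficient kernel and no tightness criterion in path space. It uses no lemma from the papers above. Beyond basic analysis, its inputs are Dynkin's formula, textbook elliptic theory [GT], and the symmetry of the heat kernel of a divergence-form operator [St].

Section 4 removes the compact support assumption on $C$, which [FH] describe as technical and "hopefully eliminable".

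## 2. The cell problem and the limit equation

**Lemma 1.** *Problem (1) has a unique solution $u\in C^2(\mathbb R^3)$, and $\bar R>0$. The function $\rho=\kappa\Delta u$ satisfies*
$$
\rho\in L^1\cap L^2,\qquad \int\rho=\bar R. \tag{4}
$$
*The functions $u_\epsilon(x)=\epsilon^{-1}u(x/\epsilon)$ converge in $W^{1,1}_{\rm loc}(\mathbb R^3)$ as $\epsilon\to0$.*

*Proof.* The Lax–Milgram theorem in the space $\{v\in L^6:\nabla v\in L^2\}$ gives $u$ such that
$$
\int A\nabla u\cdot\nabla v+\int Vuv=-\int Vv\qquad\text{for all }v\text{ in this space}.
$$
By interior regularity, $u\in H^2_{\rm loc}\subset C^{1/2}_{\rm loc}$. Thus $V(1+u)$ is Hölder continuous, and $u\in C^2$ by Schauder theory. Taking $v=u$ gives
$$
\bar R=\int A\nabla u\cdot\nabla u+\int V(1+u)^2>0 .
$$
The equation reads $\rho=V(1+u)+\nabla\cdot(Q\nabla u)$. Since $V$ and $Q$ have compact support, (4) follows.

Let $G(x)=1/(4\pi\kappa|x|)$. Since $G\in L^2+L^4$ and $\rho\in L^2\cap L^{4/3}$, the function $G*\rho$ is continuous and vanishes at infinity. The function $u+G*\rho$ is harmonic and its averages over large balls tend to zero, so $u=-G*\rho$. In particular, $u$ vanishes at infinity. Uniqueness follows from the maximum principle, because $V\ge0$.

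Put $\rho_\epsilon(x)=\epsilon^{-3}\rho(x/\epsilon)$. By scaling, $u_\epsilon=-G*\rho_\epsilon$. Both $G$ and $\nabla G$ lie in $L^1+L^4$, and $\rho_\epsilon/\bar R$ is an approximate identity. Hence $u_\epsilon\to-\bar RG$ in $W^{1,1}_{\rm loc}$. ∎

Because $Q$ is divergence free, $\nabla\cdot(Q\nabla u)=Q:\nabla^2u$. Rescaling the cell equation therefore gives
$$
\kappa\Delta u_\epsilon=\rho_\epsilon,\qquad Q_\epsilon:\nabla^2u_\epsilon+\epsilon V_\epsilon u_\epsilon=\rho_\epsilon-V_\epsilon . \tag{5}
$$

Let $P_t=e^{t\kappa\Delta/2}$ denote the heat semigroup, in any dimension.

**Lemma 2.** *Equation (2) has a unique weak solution. It satisfies $0\le f\le\Gamma$, $f\in C([0,T];L^1)$ and*
$$
f_t=P_tf_0-\bar R\int_0^tP_{t-s}(f_s^2)\,ds. \tag{6}
$$

*Proof.* Let $\lambda=\bar R\Gamma$ and $g(a)=\lambda a-\bar Ra^2$. On $[0,\Gamma]$ we have $0\le g(a)\le\lambda a$ and $|g'|\le\lambda$. So the map
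$$
f\longmapsto e^{-\lambda t}P_tf_0+\int_0^te^{-\lambda(t-s)}P_{t-s}\,g(f_s)\,ds
$$
preserves the set $\{0\le f_t\le P_tf_0\}$ and contracts it in the supremum norm, with constant $1-e^{-\lambda T}$. Its fixed point solves $\partial_tf=\frac\kappa2\Delta f-\lambda f+g(f)$ weakly, and this equation is (2).

Now let $f$ be any weak solution. Taking cutoffs $\phi=\chi(\cdot/m)\uparrow1$ in (3) gives $\bar R\int_0^T\!\int f^2\le1$. Hence (3) extends, by the same cutoffs, to $\phi(x)=e^{-i\zeta\cdot x}$. Solving the resulting linear equation in $t$ for $\hat f_t(\zeta)$, with source $-\bar R\,\widehat{f_t^2}(\zeta)$, gives (6).

Formula (6) implies $f\le\Gamma$ and continuity in $L^1$. For two weak solutions it gives
$$
\|f_t-\tilde f_t\|_1\le2\bar R\Gamma\int_0^t\|f_s-\tilde f_s\|_1\,ds,
$$
so they coincide. ∎

We use the version of $f_t$ defined pointwise by (6), which is continuous in $x$ for $t>0$.

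## 3. Proof of the theorem

### Step 1. The correlation functions

For $k\le N$, define the sub-probability density $F_k^N(t)$ on $\mathbb R^{3k}$ by
$$
\langle F^N_k(t),\phi\rangle=\mathbb E\big[\eta_1(t)\cdots\eta_k(t)\,\phi(X_1(t),\dots,X_k(t))\big].
$$
This density exists and satisfies
$$
0\le F^N_k\le\Gamma^k. \tag{7}
$$
Indeed, since $Q$ is divergence free, $L_k=\frac12\nabla\cdot(a\nabla)$, where $a$ has blocks $a_{jl}=\sigma_0^2\delta_{jl}I+Q_\epsilon(x_j-x_l)$. The matrix $a$ is symmetric, bounded with all its derivatives, and at least $\sigma_0^2I$. The transition density of such an operator satisfies $p_t(x,y)=p_t(y,x)$ [St]. So $(X_1(t),\dots,X_k(t))$ has density $\int f_0^{\otimes k}(x)p_t(x,y)\,dx\le\Gamma^k$. Since $\eta_i\le1$, (7) follows.

Let $k<N$, and let $\Phi(s,x_1,\dots,x_k)$ be of class $C_b^{1,2}$. Apply Dynkin's formula to $\eta_1\cdots\eta_k\Phi$. This quantity drops to zero when one of the first $k$ particles annihilates, either with another of them or with one of the remaining $N-k$. By exchangeability,
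$$
\langle F^N_k(t),\Phi_t\rangle-\langle f_0^{\otimes k},\Phi_0\rangle
=\int_0^t\Big(\big\langle F_k^N,(H+D_\epsilon)\Phi\big\rangle-\big\langle S_k^N,\Phi\big\rangle\Big)ds, \tag{8}
$$
where
$$
H=\partial_s+\frac\kappa2\Delta,\qquad
D_\epsilon=\sum_{j<l\le k}\Big(Q_\epsilon(x_j-x_l):\nabla_j\nabla_l-\epsilon V_\epsilon(x_j-x_l)\Big),
$$
$$
S_k^N(s,x)=\frac{N-k}{N}\sum_{i=1}^k\int V_\epsilon(x_i-y)\,F^N_{k+1}(s,x,y)\,dy .
$$
By (7), $0\le S_k^N\le kR_0\Gamma^{k+1}$.

### Step 2. Weak limits

Start from any subsequence of $N$. By a diagonal argument, pass to a further subsequence along which, for every $k$,
$$
S_k^N\to S_k\quad\text{weak-}*\text{ in }L^\infty((0,T)\times\mathbb R^{3k}).
$$

Suppose that $\Phi$ is a fixed function in $C_c^{1,2}$, or that $\Phi_s=P_{t-s}\phi$ with $\phi\in C_c^\infty$. Then $D_\epsilon\Phi\to0$ in $L^1$ of space-time. For the terms with $Q_\epsilon$ this is dominated convergence, since $Q_\epsilon\to0$ boundedly away from the origin. The terms with $\epsilon V_\epsilon$ have norm $O(\epsilon)$, as one sees by integrating in $x_j$ first.

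Taking $\Phi_s=P_{t-s}\phi$ in (8) and using (7), we find that for **every** $t\le T$,
$$
F^N_k(t)\to F_k(t):=P_tf_0^{\otimes k}-\int_0^tP_{t-s}S_k(s)\,ds
\quad\text{weak-}*\text{ in }L^\infty(\mathbb R^{3k}). \tag{9}
$$
Since $S_k$ is bounded, this formula shows that $F_k(t,\cdot)$ is continuous for $t>0$. It takes values in $[0,\Gamma^k]$. By dominated convergence in $t$, we also have $F_k^N\to F_k$ weak-$*$ in space-time.

Write $\langle\!\langle\cdot,\cdot\rangle\!\rangle$ for the space-time integral of a product. For every $\Phi\in C_c^{1,2}((0,T)\times\mathbb R^{3k})$, equation (8) and its limit read
$$
\langle\!\langle F^N_k,(H+D_\epsilon)\Phi\rangle\!\rangle=\langle\!\langle S^N_k,\Phi\rangle\!\rangle,
\qquad
\langle\!\langle F_k,H\Phi\rangle\!\rangle=\langle\!\langle S_k,\Phi\rangle\!\rangle . \tag{10}
$$

### Step 3. Identification of the sources

We claim that, almost everywhere,
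$$
S_k(t,x)=\bar R\sum_{i=1}^kF_{k+1}(t,x,x_i). \tag{11}
$$

Fix $i\le k$ and put $n=k+1$. Take $\psi\in C_c^\infty((0,T)\times\mathbb R^{3k})$, and take $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ on the unit ball. Define
$$
\Psi=\psi(t,x_1,\dots,x_k)\,\chi(x_i-x_n),\qquad \Phi_\epsilon=\Psi\,u_\epsilon(x_i-x_n).
$$
In this step, $u_\epsilon,\rho_\epsilon,V_\epsilon,Q_\epsilon$ are evaluated at $x_i-x_n$ unless another argument is shown, and $L^1$ means $L^1((0,T)\times\mathbb R^{3n})$.

By the product rule and (5),
$$
H\Phi_\epsilon=\Psi\rho_\epsilon+b_\epsilon,\qquad
b_\epsilon:=u_\epsilon H\Psi+\kappa\nabla u_\epsilon\cdot(\nabla_i-\nabla_n)\Psi . \tag{12}
$$
By Lemma 1, both $\Phi_\epsilon$ and $b_\epsilon$ converge in $L^1$.

Next expand $D_\epsilon\Phi_\epsilon$, with $n$ particles, by the product rule. There are three kinds of terms.

- *Terms containing $Q_\epsilon(x_j-x_l)$ in which at most one derivative falls on $u_\epsilon$.* Each is the product of an $L^1$-convergent function and a bounded factor tending to zero almost everywhere. So it tends to zero in $L^1$.

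- *The terms $-\epsilon V_\epsilon(x_j-x_l)\Phi_\epsilon$ with $(j,l)\ne(i,n)$.* At least one of $x_j,x_l$ does not occur in $u_\epsilon(x_i-x_n)$. Integrate in that variable first. Since $\Psi$ has compact support and $u_\epsilon$ is bounded in $L^1_{\rm loc}$, the $L^1$ norm is $O(\epsilon)$.

- *The two remaining terms, both with $(j,l)=(i,n)$.* Their sum is $-\Psi\,(Q_\epsilon:\nabla^2u_\epsilon+\epsilon V_\epsilon u_\epsilon)$, which equals $\Psi\,(V_\epsilon-\rho_\epsilon)$ by (5).

Adding (12), we obtain
$$
(H+D_\epsilon)\Phi_\epsilon=\Psi V_\epsilon+b_\epsilon+o(1)\quad\text{in }L^1. \tag{13}
$$

For each $\epsilon$, the function $\Phi_\epsilon$ is admissible in **both** identities (10) at level $n$. Insert it in both and subtract. By (7), (12) and (13),
$$
\langle\!\langle F^N_n,\Psi V_\epsilon\rangle\!\rangle-\langle\!\langle F_n,\Psi\rho_\epsilon\rangle\!\rangle
=\langle\!\langle S^N_n-S_n,\Phi_\epsilon\rangle\!\rangle-\langle\!\langle F^N_n-F_n,b_\epsilon\rangle\!\rangle+o(1). \tag{14}
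$$
Each bracket on the right pairs a bounded, weak-$*$ null sequence with an $L^1$-convergent sequence. Hence the right side tends to zero.

By (4), the continuity of $F_n(t,\cdot)$ and dominated convergence,
$$
\begin{aligned}
\langle\!\langle F_n,\Psi\rho_\epsilon\rangle\!\rangle
&=\int\psi(t,x)\,\chi(\epsilon z)\,\rho(z)\,F_n(t,x,x_i-\epsilon z)\,dz\,dx\,dt\\
&\longrightarrow\bar R\int\psi(t,x)\,F_n(t,x,x_i)\,dx\,dt .
\end{aligned}
$$
By (14), $\langle\!\langle F^N_n,\Psi V_\epsilon\rangle\!\rangle$ has the same limit. Since $\chi=1$ on the support of $V_\epsilon$, the sum of these brackets over $i$ equals $\frac N{N-k}\langle\!\langle S_k^N,\psi\rangle\!\rangle$. This proves (11).

### Step 4. The limits are products

This step is the standard uniqueness argument for such hierarchies (see [F]). For a function $F$ on $\mathbb R^{3(k+1)}$, put $\mathcal KF(x)=\sum_{i\le k}F(x,x_i)$. By (9) and (11),
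$$
F_k(t)=P_tf_0^{\otimes k}-\bar R\int_0^tP_{t-s}\,\mathcal KF_{k+1}(s)\,ds,\qquad k\ge1. \tag{15}
$$
The family $f_t^{\otimes k}$ also satisfies (15). Indeed, by (6), the function $s\mapsto P_{t-s}f_s(x_i)$ is Lipschitz on $[0,t]$, with derivative $-\bar RP_{t-s}(f_s^2)(x_i)$. Differentiating the product of these functions over $i\le k$ and integrating in $s$ gives (15).

Hence $d_k(t)=\sup_x|F_k(t,x)-f_t^{\otimes k}(x)|$ satisfies
$$
d_k(t)\le\Gamma^k,\qquad d_k(t)\le k\bar R\int_0^td_{k+1}(s)\,ds.
$$
Suppose all the $d_k$ vanish on $[0,t_0]$, as they do for $t_0=0$. Iterating $m$ times gives, for $t\ge t_0$,
$$
d_k(t)\le\binom{k+m-1}{m}\big(\bar R(t-t_0)\big)^m\,\Gamma^{k+m}\le(2\Gamma)^k\big(2\bar R\Gamma(t-t_0)\big)^m .
$$
Letting $m\to\infty$ shows that all the $d_k$ vanish up to time $t_0+1/(4\bar R\Gamma)$. Finitely many repetitions cover $[0,T]$.

The initial subsequence was arbitrary. So along the full sequence,
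$$
F^N_k(t)\to f_t^{\otimes k}\quad\text{weak-}*\text{ in }L^\infty,\quad\text{for all }k\ge1\text{ and }t\le T. \tag{16}
$$

### Step 5. The empirical measure

Fix $t$. The law of $X_i(t)$ does not depend on $N$, so for each $k$ the measures $F_k^N(t)\,dx$ are tight. Thus (16) also holds against bounded continuous functions. For $\phi\in C_b(\mathbb R^3)$, exchangeability gives
$$
\mathbb E\langle\mu^N_t,\phi\rangle=\langle F^N_1(t),\phi\rangle\to\langle f_t,\phi\rangle,
$$
$$
\mathbb E\langle\mu^N_t,\phi\rangle^2=\langle F^N_2(t),\phi\otimes\phi\rangle+O(1/N)\to\langle f_t,\phi\rangle^2 .
$$
So $\langle\mu_t^N,\phi\rangle\to\langle f_t,\phi\rangle$ in probability. Countably many $\phi$ determine weak convergence, and $\|\mu^N_t-f_t\|_{\rm BL}\le2$. Therefore
$$
\mathbb E\|\mu^N_t-f_t\|_{\rm BL}\to0\qquad\text{for each }t\le T. \tag{17}
$$

Uniformity in time follows because particles are never created. Fix an integer $M$, put $t_m=mT/M$, and set
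$$
e_N=\max_{0\le m\le M}\|\mu^N_{t_m}-f_{t_m}\|_{\rm BL},
$$
$$
w_i=\sup_{|t-s|\le T/M}|X_i(t)-X_i(s)|,\qquad \omega=\sup_{|t-s|\le T/M}\|f_t-f_s\|_1,
$$
with $s,t\in[0,T]$. For $t\in[t_m,t_{m+1}]$, separate the particles alive at time $t$ from those that died during $(t_m,t]$. This gives
$$
\|\mu^N_t-\mu^N_{t_m}\|_{\rm BL}\le\frac1N\sum_iw_i+\langle\mu^N_{t_m}-\mu^N_{t_{m+1}},1\rangle\le\frac1N\sum_iw_i+2e_N+\omega .
$$
By the triangle inequality,
$$
\mathbb E\sup_{t\le T}\|\mu^N_t-f_t\|_{\rm BL}\le3\,\mathbb Ee_N+\mathbb Ew_1+2\omega .
$$
The first term tends to zero as $N\to\infty$, by (17). The other two do not depend on $N$. They tend to zero as $M\to\infty$, because $X_1$ is a Brownian motion and $f\in C([0,T];L^1)$. The theorem is proved. ∎

## 4. Covariances without compact support

**Proposition.** *The theorem remains true if, instead of having compact support, $C$ belongs to $L^2(\mathbb R^3)$ and is bounded with all its derivatives.*

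*Proof.* Apart from the boundedness of $C$ and its derivatives, compact support was used twice.

The first use was that $Q_\epsilon\to0$ away from the origin. This still holds, because a Lipschitz function in $L^2$ vanishes at infinity.

The second use was in proving (4). Apply the interior $H^2$ estimate [GT, Theorem 8.8] for $\nabla\cdot(A\nabla)$ to $u$ minus its average over $B(x,2)$. Together with Poincaré's inequality, it gives
$$
\int_{B(x,1)}|\nabla^2u|^2\le c\int_{B(x,2)}\big(|\nabla u|^2+V^2(1+u)^2\big),
$$
with $c$ independent of $x$. Integrating in $x$ shows that $\nabla^2u\in L^2$. Since $Q\in L^2\cap L^\infty$, it follows that
$$
\rho=V(1+u)+Q:\nabla^2u\in L^1\cap L^2 .
$$
The integrable function $Q:\nabla^2u$ is the divergence of the integrable field $Q\nabla u$, so its integral is zero. Hence $\int\rho=\bar R$, and the rest of the proof is unchanged. ∎
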